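\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\def\eps{{\epsilon}}
\def\La{{\Lambda}}
\def\ph{{\varphi}}
\def\one{{\mathbf 1}}
\def\cR{{\mathcal R}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.} }

\title{Universality and optimal rate of the super-hydrodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carinci, De Masi, Giardin\`a and Presutti showed that independent walkers coupled to current reservoirs have a second time scale, $\eps^{-3}$, on which the density diffuses along a manifold of stationary profiles. They conjectured that this is universal. We prove the conjecture for exclusion walkers, inclusion walkers and a large class of non-condensing zero-range processes, with convergence of the whole trajectory. We also prove it, at fixed times, for every system whose hydrodynamic limit from all initial data is the same free boundary problem. For independent, exclusion, inclusion and attractive zero-range walkers we show that the distance from the manifold is exactly of order $\eps^{1/2}$.
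\end{abstract}

\section{Introduction}

We consider particles on $\La=\{0,\dots,N-1\}$, where $N=\eps^{-1}$ is a large integer. A configuration $\xi$ gives the number $\xi(x)\le\kappa$ of particles at each site, the capacity $\kappa$ being a positive integer or $\infty$. We write $|\xi|$ for the total number of particles. The generator is
\begin{equation}\label{gen}
L=L^0+L_b+L_a,\qquad
L^0f(\xi)=\frac12\sum_{x,y\in\La:\,|x-y|=1}\alpha(\xi(x),\xi(y))\big(f(\xi^{x,y})-f(\xi)\big),
\end{equation}
where $\xi^{x,y}$ is the result of a jump from $x$ to $y$. The terms $L_b$ and $L_a$ are the current reservoirs. Given $j>0$, $L_b$ adds at rate $j\eps$ a particle at the leftmost site which is not full, and $L_a$ removes at the same rate a particle from the rightmost site which is not empty. An attempt which cannot be carried out is suppressed. If $\kappa=\infty$ the births occur at the origin, as in \cite{CDGP1,CDGP2}. The rule for $\kappa<\infty$ is that of \cite{DFP}.

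\medskip
For independent walkers the limit on times $\eps^{-2}t$ was obtained in \cite{CDGP1}. It is associated with the free boundary problem
\begin{equation}\label{fbp}
\frac{\partial\rho}{\partial t}=\frac12\frac{\partial^2\rho}{\partial r^2}+j\delta_0-j\delta_{R(t)},
\end{equation}
$R(t)$ being the right edge of $\rho$. This problem conserves the mass $M$ and has a stationary profile $\rho^{(M)}$ for each $M$. The main theorem of \cite{CDGP2} says that at a fixed time $\eps^{-3}t$ independent walkers are still close to one of these profiles, but that $M$ has performed a reflected Brownian motion. No rate is given. The introduction of \cite{CDGP2} conjectures the same behavior for all systems which scale to \eqref{fbp}, and names exclusion, zero-range and inclusion walkers.

The related work we know of concerns other aspects of the problem. Exclusion on $\mathbb Z$ with these reservoirs is studied in \cite{DFP}, where the hydrodynamic limit is proved and the process seen from its median is shown to have a unique invariant measure. The barrier method is developed in the monograph \cite{CDGP3}. Weak formulations for independent particles with selection are given in \cite{A,AMW}. Fluctuations of order $N^{-1/2}$ are obtained in \cite{BFH} for a particle approximation of the supercooled Stefan problem. We have found no result on the conjecture, and no rate for the super-hydrodynamic limit even for independent walkers.

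\medskip
In the present paper we prove the conjecture for the three families, including zero-range processes with nonlinear diffusion and without attractiveness. We prove convergence uniformly in time and, except for non-attractive zero-range processes, we find the exact order of the error. We also prove the general implication in the conjecture, from the hydrodynamic limit to the super-hydrodynamic one.

The argument of \cite{CDGP2} needs the hydrodynamic limit and a coupling of labeled independent particles. We use neither for the three families. Our starting point is the interface picture of \cite{DFP}, in which the reservoirs act as a rising obstacle; see \cite{BBP,A} for related macroscopic formulations. When the mean current is linear we subtract a stochastic convolution, as Nualart and Pardoux \cite{NP} do for reflected stochastic heat equations, and apply a maximum principle to each trajectory. This requires no monotonicity, which inclusion walkers lack. For attractive zero-range processes we use as barriers stationary queueing networks whose current is slightly different from $j$. The mismatch in the current produces a contraction. Trapping between stationary profiles appears in \cite{CDGP3}, and comparison of zero-range processes with open networks in \cite{BMRS}. Without attractiveness we combine the $H_{-1}$ method \cite{CY,FS} with a superexponential one-block estimate \cite{KOV}.

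The paper is organized as follows. Section \ref{s2} contains the results. In Section \ref{s3} we study the stationary profiles and state a contraction estimate. It is proved for linear walkers in Section \ref{s4} and for attractive zero-range walkers in Section \ref{s5}, where the non-attractive case is also treated. The theorems are deduced in Section \ref{s6}.

\section{Definitions and main results}\label{s2}

\begin{definition}[The models]
\leavevmode
\begin{itemize}
\item[(L)] \emph{Linear walkers}: $\alpha(k,l)=k(1+\sigma l)$. They are independent if $\sigma=0$ and inclusion walkers if $\sigma>0$; in both cases $\kappa=\infty$. They are exclusion walkers if $\sigma=-1/\kappa$ with $\kappa$ finite.
\item[(Z)] \emph{Zero-range walkers}: $\kappa=\infty$ and $\alpha(k,l)=g(k)$, with $g(0)=0$ and $g(k)>0$ for $k\ge1$. We suppose that $g(k)\to\ph^*\in(0,\infty]$ and that there is no condensation, namely
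\[
Z(\ph):=\sum_{k\ge0}\frac{\ph^k}{g(1)\cdots g(k)}\to\infty\quad\text{as }\ph\uparrow\ph^* .
\]
We distinguish two classes. In (Z$_1$), $g$ is non-decreasing; the last two conditions are then automatic. In (Z$_2$), $g$ need not be monotone but grows at most polynomially.
\end{itemize}
\end{definition}

For (L) let $\cR(\ph)=\min\{\ph_+,\kappa\}$ and $\ph^*=\infty$. For (Z) let $\nu_\ph$ be the law on $\{0,1,\dots\}$ with weights proportional to the terms of $Z(\ph)$. Let $\cR(\ph)=\ph Z'(\ph)/Z(\ph)$ be its mean, and put $\cR(\ph)=0$ for $\ph<0$.

\begin{definition}[Stationary profiles]
For finite $M\in[0,\kappa]$ we set
\begin{equation}\label{prof}
\rho^{(M)}(r)=\cR(a-2jr),\qquad F^{(M)}(r)=\int_r^1\rho^{(M)}(r')\,dr',
\end{equation}
where $a\ge0$ is chosen so that $F^{(M)}(0)=M$. We add a subscript $j$ when the current varies.
\end{definition}

For independent walkers these are the linear profiles of \cite{CDGP2}. As in that paper we measure distances through the mass to the right of a point:
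\[
h(x;\xi)=\sum_{y\ge x}\xi(y),\qquad
d(\xi)=\max_{0\le x\le N}\big|\eps h(x;\xi)-F^{(\eps|\xi|)}(\eps x)\big| .
\]
Note that $d(\xi)\le\eps|\xi|$. In hydrodynamic time units we write
\[
M_t=\eps|\xi_{N^2t}|,\qquad d_t=d(\xi_{N^2t}).
\]
Initial configurations are deterministic and otherwise arbitrary. We denote by $\|\cdot\|_p$ the $L^p$ norm of a random variable and by $\|\cdot\|_\infty$ the supremum in space. Constants $c,C>0$ never depend on $\eps$, and are locally uniform in $j$. The lattice of \cite{CDGP2} has one more site; it is recovered by replacing $N$ with $N+1$ and $j$ with $j(1+\eps)$.

\subsection*{\em Super-hydrodynamic limit.}

\begin{theorem}[Convergence of the trajectory]\label{T1}
Consider any model in {\rm(L)}, {\rm(Z$_1$)} or {\rm(Z$_2$)}. Suppose that $M_0\to m<\infty$ and $t_\eps\to\infty$ as $\eps\to0$. Then for all $S,\zeta>0$
\begin{equation}\label{path}
\lim_{\eps\to0}P\Big[\sup_{t_\eps\le t\le S/\eps}d_t>\zeta\Big]=0 .
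\end{equation}
Moreover $(M_{t/\eps})_{t\ge0}$ converges in law in the Skorokhod space to $(B_{2jt})_{t\ge0}$. Here $B$ is a standard Brownian motion started at $m$ and reflected at $0$, and also at $\kappa$ if $\kappa<\infty$.

For {\rm(L)} and {\rm(Z$_1$)}, if $t_\eps/\log N\to\infty$, then \eqref{path} holds with $\zeta=\eps^{1/2-\gamma}$ for every $\gamma\in(0,1/2)$.
\end{theorem}

Thus the profile is $\rho^{(m)}$ at hydrodynamic times $1\ll t\ll\eps^{-1}$, and it follows $\rho^{(B_{2jt})}$ at microscopic times $\eps^{-3}t$. These are the subcritical and critical regimes of \cite{CDGP2}. (The time change is written $jt$ there. For a standard $B$ it is $2jt$, since $|\xi|$ jumps at total rate $2j\eps$.)

\subsection*{\em Distance from the stationary profiles.}

\begin{theorem}[Optimal rate]\label{T2}
Consider a model in {\rm(L)} or {\rm(Z$_1$)}, and let $2\le p<\infty$.
\begin{itemize}
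\item[\rm(i)] For every $K<\infty$ there are $c,C$ such that, for all $\eps$, all initial configurations and all $t\ge0$,
\begin{equation}\label{upper}
\big\|\one_{\{M_t\le K\}}\,d_t\big\|_p\le C\big(e^{-ct}+\eps^{1/2}\big).
\end{equation}
\item[\rm(ii)] Suppose that $t_\eps/\log N\to\infty$ and that $M_{t_\eps}$ has a limit law which charges $(0,\kappa)$. Then there are $c,C$ such that for all $\lambda\ge1$
\begin{equation}\label{lower}
\liminf_{\eps\to0}P\big[d_{t_\eps}\ge\lambda\eps^{1/2}\big]\ge c\,e^{-C\lambda^2}.
\end{equation}
\item[\rm(iii)] For independent and inclusion walkers, for all $t\ge0$,
\[
\|d_t\|_p\le C\big(1+M_0+\sqrt{\eps t}\big)\big(e^{-ct}+\eps^{1/2}\big).
\]
\end{itemize}
\end{theorem}

Part (ii) applies in the critical regime, and in the subcritical one after time $\log N$ if $0<m<\kappa$. So $\eps^{1/2}$ cannot be replaced by $o(\eps^{1/2})$. Parts (i) and (iii) also cover times beyond $\eps^{-3}$. For exclusion we may take $K=\kappa$ and let $t\to\infty$. The stationary state therefore has $\|d\|_p\le C\eps^{1/2}$, while $|\xi|$ is uniform on $\{0,\dots,\kappa N\}$. It is asymptotically a uniform mixture of all the profiles $\rho^{(M)}$.

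\subsection*{\em General systems.}

Now let $L^0$ be any Markov generator, possibly depending on $\eps$, which conserves $|\xi|$ and respects the capacity $\kappa$. We keep the reservoirs, and define $d$ using the profiles of class (L). Put $F^\xi(r)=\eps h(\lfloor Nr\rfloor;\xi)$ and $\psi^{(M)}(r)=\max\{0,M-\kappa r\}$, with $\infty\cdot0=0$.

\begin{definition}[Scaling to the free boundary problem]\label{D3}
A \emph{weak solution} of mass $M$ is a mild solution $F_t(r)\ge\psi^{(M)}(r)$ of
\begin{equation}\label{obst}
\partial_tF=\tfrac12\partial_r^2F-j\chi,\qquad F_t(0)=M,\quad F_t(1)=0,
\end{equation}
where $\chi_t(r)\in[0,1]$ is measurable and equals $1$ a.e.\ on $\{F>\psi^{(M)}\}$. The system \emph{scales to the free boundary problem} if the following holds along every sequence $\eps\to0$. Whenever $\eps|\xi_0|\to M$ and $F^{\xi_0}\to F_0$ in $L^2[0,1]$, there is a weak solution starting from $F_0$ such that $F^{\xi_{N^2t}}\to F_t$ in $L^2[0,1]$, in probability, for each $t>0$.
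\end{definition}

For $\kappa=\infty$ and $\chi_t=\one_{[0,R(t))}$, equation \eqref{obst} is \eqref{fbp} integrated over $[r,1]$.

\begin{theorem}[Universality]\label{T3}
Suppose that the system scales to the free boundary problem and that $M_0\to m<\infty$. If $t_\eps\to\infty$ and $t_\eps=O(\eps^{-1})$, then $d_{t_\eps}\to0$ in probability. The mass converges as in Theorem \ref{T1}.
\end{theorem}

The hypothesis of Theorem \ref{T3} includes singular initial data. Theorems \ref{T1} and \ref{T2} do not use it. We do not obtain a rate for (Z$_2$), nor the limit law of $\eps^{-1/2}d_t$, and we make no claim about the position of the rightmost particle.

\section{Stationary profiles and interfaces}\label{s3}

\subsection{The manifold of profiles}

\begin{lemma}\label{Lprof}
The profiles \eqref{prof} are well defined and $\|F^{(M)}-F^{(M')}\|_\infty=|M-M'|$. If $M\le K$ and $j,j'$ lie in a compact subset of $(0,\infty)$, then $a\le a_K$ for some $a_K<\ph^*$, and
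\begin{equation}\label{lip}
\|F^{(M)}_j-F^{(M)}_{j'}\|_\infty\le C_0|j-j'| .
\end{equation}
If in addition $M$ lies in a compact subset of $(0,\kappa)$, the left side is at least $c_0|j-j'|$, with $c_0>0$. Finally, if $\eps|\xi|\le K$,
\begin{equation}\label{interp}
d(\xi)^3\le C\int_0^1\big(F^\xi-F^{(\eps|\xi|)}\big)^2dr .
\end{equation}
\end{lemma}

\pf{Proof} The function $\cR$ is non-decreasing and locally Lipschitz on $(-\infty,\ph^*)$. It has a positive continuous derivative where $0<\cR<\kappa$. The mass $\int_0^1\cR(a-2jr)dr$ is continuous, non-decreasing in $a$ and non-increasing in $j$. It vanishes at $a=0$, and equals $\kappa$ at $a=\kappa+2j$ if $\kappa<\infty$. If $\kappa=\infty$ it diverges as $a\uparrow\ph^*$. This is clear when $\ph^*=\infty$, and otherwise follows from $\cR(\ph)/\ph=(\log Z)'(\ph)$. So $\rho^{(M)}$ exists, is unique, and is pointwise non-decreasing in $M$. The first identity and the bound on $a$ follow.

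For \eqref{lip} we may suppose $0<M<\kappa$. The two profiles have the same mass, so the lines $a-2jr$ and $a'-2j'r$ meet at some $r_0\in[0,1]$. Their difference is $2(j'-j)(r-r_0)$, which gives \eqref{lip}. The difference of the profiles changes sign only at $r_0$, so the left side of \eqref{lip} equals $\frac12\int|\rho^{(M)}_j-\rho^{(M)}_{j'}|$. There is a point where $\rho^{(M)}_j=M$. On an interval of fixed length containing it, $a-2jr$ stays in a compact subset of $\{0<\cR<\kappa\}$, and the integrand is at least $c|j-j'||r-r_0|$. This proves the lower bound.

For \eqref{interp}, note that $F^\xi$ is non-increasing, that $F^{(\eps|\xi|)}$ is Lipschitz, and that they agree at $0$ and $1$. A difference of size $\delta$ at one point therefore forces a difference of at least $\delta/2$ on an interval of length $c\delta$. \qed

\subsection{The interface}

Let $A_s$ and $D_s$ be the numbers of births and deaths which actually occur up to the microscopic time $s$. Given $T$, set
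\[
\omega=\sup_{s\le TN^2}\big(|A_s-j\eps s|+|D_s-j\eps s|\big).
\]

\begin{lemma}\label{Lom}
$\|\omega\|_p\le C\sqrt N$, uniformly in the initial configuration.
\end{lemma}

\pf{Proof} Let $\omega^\circ$ be the same quantity for the Poisson clocks $A^\circ,D^\circ$ of the attempts. Doob's inequality gives $\|\omega^\circ\|_p\le C\sqrt N$. Suppose that no birth is suppressed. At the time $s$ of a suppressed death the system is empty, so $D^\circ_s-D_s=D_s^\circ-A^\circ_s-|\xi_0|\le\omega^\circ$. Hence $\omega\le2\omega^\circ$. The case where no death is suppressed is symmetric. If both kinds of suppression occur, then $|\xi|$ has crossed $[0,\kappa N]$ and $2\omega^\circ\ge\kappa N$. In that case $\omega\le\omega^\circ+2jTN\le C\omega^\circ$. \qed

\medskip
Following \cite{DFP} we introduce the interface and its obstacle,
\[
H_s(x)=h(x;\xi_s)+D_s,\qquad \Psi_s(x)=\max\{D_s,\ |\xi_0|+A_s-\kappa x\},\qquad 0\le x\le N .
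\]
The following properties are immediate from the dynamics.
\begin{itemize}
\item $H\ge\Psi$, with equality at $x=0$ and $x=N$.
\item A jump from $x-1$ to $x$ raises $H(x)$ by one, and the reverse jump lowers it by one. The other heights do not change.
\item A birth or a death can only raise $H$, and only at sites where $H=\Psi$ after the event.
\end{itemize}

The next proposition is the main estimate. It is proved in Sections \ref{s4} and \ref{s51}.

\begin{proposition}[Contraction]\label{Pone}
Consider a model in {\rm(L)} or {\rm(Z$_1$)}. Given $K$, $p\ge2$ and $\gamma>0$, there are $T\ge1$ and $C$ with the following property. For every initial configuration, every $t\ge1$ and every event $G\subset\{M_{t-1}\vee M_t\le K\}$ determined by the trajectory up to time $N^2t$,
\begin{align}
\|\one_G\,d_{t+T}\|_p&\le\tfrac12\|\one_G\,d_t\|_p+C\eps^{1/2},\label{one1}\\
\Big\|\one_G\sup_{t\le t'\le t+T}d_{t'}\Big\|_p&\le2\|\one_G\,d_t\|_p+C\eps^{1/2-\gamma}.\label{one2}
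\end{align}
This remains true if before time $N^2t$ the reservoirs were run with another current, taken from a fixed compact set.
\end{proposition}

\section{Linear walkers}\label{s4}

Throughout this section $\mu=1+\eps|\xi_0|$.

\subsection{Local moments}

\begin{lemma}\label{Lmom}
For every $k$ there is $C$ such that $E[\xi_s(x)^k]\le C\mu^k$ for all $x$ and all $N^2\le s\le2N^2$. The current may depend on time, provided it is bounded.
\end{lemma}

\pf{Proof} This is trivial for exclusion, so let $\sigma\ge0$. For $\mathbf x\in\La^k$ let $n_z$ be the number of coordinates equal to $z$, and put
\[
Q(\mathbf x,\xi)=\prod_z\prod_{i=0}^{n_z-1}\frac{\xi(z)-i}{1+i\sigma}.
\]
We use self-duality \cite{GRV}, which says that $L^0Q(\mathbf x,\cdot)(\xi)=\mathcal A_kQ(\cdot,\xi)(\mathbf x)$. Here $\mathcal A_k$ moves each coordinate to a neighboring site $y$ at rate $\frac12(1+\sigma n_y)$.

This chain is reversible for the weights $\prod_z\prod_{i<n_z}(1+i\sigma)$. For fixed $k$ its weights and rates are bounded above and below by positive constants. If $\mathcal E$ is its Dirichlet form, the Poincar\'e inequality on cubes of side of order $r$ gives
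\[
\|f\|_{\ell^2}^2\le Cr^2\mathcal E(f)+Cr^{-k}\|f\|^2_{\ell^1},\qquad 1\le r\le N .
\]
By Nash's argument \cite{DS}, its transition probabilities at time $\tau\le N^2$ are then at most $C\tau^{-k/2}$. The means of the $n_z$ solve the discrete heat equation, so the mean of $n_0$ at time $\tau$ is at most $Ck\tau^{-1/2}$.

A death cannot increase $Q$. A birth increases it by at most $n_0Q(\mathbf x^-,\xi)$, where $\mathbf x^-$ is $\mathbf x$ with one zero coordinate deleted. Thus $f_k(\mathbf x,s)=E[Q(\mathbf x,\xi_s)]$ satisfies, with $f_0=1$,
\[
\partial_sf_k\le\mathcal A_kf_k+C\eps\,n_0\|f_{k-1}(\cdot,s)\|_\infty,\qquad
\sum_{\mathbf x}f_k(\mathbf x,s)\le E|\xi_s|^k\le C(N\mu)^k .
\]
We claim that $f_k\le C\mu^k$ for $(1-2^{-k})N^2\le s\le2N^2$. Assume this for $k-1$, and apply Duhamel's formula on $[s-\tau_0,s]$ with $\tau_0=2^{-k}N^2$:
\[
f_k(\mathbf x,s)\le C\tau_0^{-k/2}(N\mu)^k+C\eps\mu^{k-1}\int_0^{\tau_0}\tau^{-1/2}d\tau\le C\mu^k .
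\]
The choice $\mathbf x=(x,\dots,x)$ bounds the factorial moments of $\xi_s(x)$, and hence its moments. \qed

\subsection{The noise}

In the rest of this section we move the origin of time to $N^2$, keeping the value of $\mu$. Lemma \ref{Lmom} then applies for $0\le s\le N^2$. The quantities $A,D,H,\Psi$ and $\omega$ (with $T=1$) refer to the new origin.

Let $\Delta$ be the discrete Laplacian. Since $\alpha(k,l)-\alpha(l,k)=k-l$, the bulk jumps contribute $\frac12\Delta H_s(x)ds+dY_s(x)$ to $dH_s(x)$, for $0<x<N$. The $Y(x)$ are martingales with unit jumps and no common jumps. Their brackets are $d\langle Y(x)\rangle_s=q_s(x)ds$, with
\[
q_s(x)\le C\big(1+\xi_s(x-1)^2+\xi_s(x)^2\big).
\]
Let $\mathsf P_s=e^{s\Delta/2}$ with zero boundary values at $0$ and $N$, and define
\[
X_s(x)=\sum_y\int_0^s\mathsf P_{s-\tau}(x,y)\,dY_\tau(y).
\]

\begin{lemma}\label{Lnoise}
$\big\|\sup_{s\le N^2}\|X_s\|_\infty\big\|_p\le C\mu\sqrt N$.
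\end{lemma}

\pf{Proof} We may take $p>6$. A martingale $\mathcal N$ with jumps bounded by one satisfies the Burkholder--Rosenthal inequality $\|\sup|\mathcal N|\|_p\le C(\|\langle\mathcal N\rangle\|_{p/2}^{1/2}+1)$; see \cite{B}. By Lemma \ref{Lmom} and Minkowski's inequality, for deterministic $f$ with $|f|\le1$,
\begin{equation}\label{ros}
\Big\|\sup_s\Big|\sum_y\int_0^sf(\tau,y)\,dY_\tau(y)\Big|\Big\|_p\le C\mu\Big(1+\sum_y\int f(\tau,y)^2d\tau\Big)^{1/2}.
\end{equation}
The operator $-\Delta/2$ has eigenfunctions $\phi_k(x)=\sqrt{2\eps}\sin(\pi k\eps x)$ and eigenvalues $\lambda_k\asymp k^2\eps^2$, for $0<k<N$. For the increment $X_s(x)-X_s(x')$ the double sum on the right of \eqref{ros} is at most
\[
\sum_k\frac{(\phi_k(x)-\phi_k(x'))^2}{2\lambda_k}\le C\sum_k\frac N{k^2}\min\{1,k^2\eps^2|x-x'|^2\}\le C|x-x'| .
\]
For $X_{s+\tau}(x)-X_s(x)$ it is at most $C\eps\sum_k\min\{\lambda_k^{-1},\tau\}\le C\sqrt\tau$. Hence
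\[
\|X_s(x)-X_{s'}(x')\|_p\le C\mu\big(1+|x-x'|+|s-s'|^{1/2}\big)^{1/2}.
\]

Consider the grids $(2^i\mathbb Z\times4^i\mathbb Z)\cap([0,N]\times[0,N^2])$. The $i$-th has at most $C(N2^{-i})^3$ points when $2^i\le N$, and reduces to the origin when $2^i>N$. We join each point to the next grid by rounding down. This bounds the $L^p$ norm of the maximum of $|X|$ over integer times by
\[
C\mu\sum_{i:\,2^i\le N}(N2^{-i})^{3/p}\,2^{i/2}\le C\mu\sqrt N .
\]
For $s\in[n,n+1]$ an integration by parts gives
\[
\|X_s\|_\infty\le\|X_n\|_\infty+3\sup_{n\le\tau\le n+1}\|Y_\tau-Y_n\|_\infty .
\]
By \eqref{ros}, the maximum over $n$ of the last term has $L^p$ norm at most $C\mu N^{3/p}$. \qed

\subsection{A maximum principle}

\noindent{\bf Proof of Proposition \ref{Pone} for (L).} Let $M$ be the mass at the new origin of time, and put
\[
\bar H_s(x)=NF^{(M)}(\eps x)+j\eps s,\qquad \bar\Psi_s(x)=N\psi^{(M)}(\eps x)+j\eps s .
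\]
Then $|\Psi-\bar\Psi|\le\omega$, and $\bar H\ge\bar\Psi$ with equality at $0$ and $N$. The second derivative of $F^{(M)}$ is $2j\one_{\{0<\rho^{(M)}<\kappa\}}$. Therefore
\[
\partial_s\bar H=\tfrac12\Delta\bar H+j\eps(1-\chi(x)),\qquad 0\le\chi(x)\le1 .
\]
If $\chi(x)<1$, then $\eps x$ is within $\eps$ of a point where $\rho^{(M)}$ equals $0$ or $\kappa$. In that case $\bar H_s(x)\le\bar\Psi_s(x)+j\eps$.

Set $u=H-X-\bar H$ and $W=\omega+\sup_{s\le N^2}\|X_s\|_\infty+j\eps$. The bulk jumps of $H$ and $X$ cancel. Between reservoir events $u$ is thus continuous, and
\[
\partial_su=\tfrac12\Delta u-j\eps(1-\chi),\qquad 0<x<N .
\]
We have three further facts.
\begin{itemize}
\item At $x=0$ and $x=N$, $|u|\le W$.
\item At a reservoir event $u(x)$ can only jump upwards. If it does, then $H(x)=\Psi(x)$ afterwards, so that $u(x)\le\Psi(x)-\bar\Psi(x)-X(x)\le W$.
\item If $\chi(x)<1$, then $u(x)\ge\Psi(x)-\bar\Psi(x)-X(x)-j\eps\ge-W$.
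\end{itemize}
It follows that $v=(|u|-W)_+$ vanishes at the boundary and has no upward jumps. It also satisfies $\partial_sv\le\frac12\Delta v$ for a.e.\ $s$. Indeed, where $u>W$ the source term is non-positive, and where $u<-W$ it vanishes. Where $v=0$ we have $\Delta v\ge0$. Hence $v_s\le\mathsf P_sv_0$.

Now $\|u_0\|_\infty=Nd(\xi_0)$, and the change of $|\xi|$ is at most $\omega$. By Lemma \ref{Lprof} we get
\[
d(\xi_s)\le\|\mathsf P_s1\|_\infty\,d(\xi_0)+3\eps W .
\]
The mean exit time of the walk from $(0,N)$ is at most $N^2/4$, so $\|\mathsf P_{N^2}1\|_\infty\le1/4$. Returning to the original time and using Lemmas \ref{Lom} and \ref{Lnoise}, we have proved
\begin{equation}\label{linone}
d_2\le\tfrac14d_1+3\eps W,\qquad \sup_{1\le t\le2}d_t\le d_1+3\eps W,\qquad \|\eps W\|_p\le C(1+M_0)\eps^{1/2}.
\end{equation}
The current before time $N^2$ entered only through Lemma \ref{Lmom}. The Markov property at time $N^2(t-1)$ gives the proposition with $T=1$. \qed

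\section{Zero-range walkers}\label{s5}

\subsection{The attractive case}\label{s51}

Let $g$ be non-decreasing. We fix an initial configuration with $M=\eps|\xi_0|\le K$, where $K\ge1$, and a current $j'\in[j/2,2j]$.

Let $a'>0$ be the parameter of $\rho_{j'}^{(M\vee\eps)}$. Put $\ph_y=a'-2j'\eps y$, and let $n$ be the largest $y\in\La$ with $\ph_y>0$. We define a process $\eta$ on $\{0,\dots,n\}$. It has the same bulk rates as $\xi$, arrivals at $0$ at rate $j'\eps$, and departures from $n$ at rate $\beta g(\eta(n))$, where $\beta=j'\eps/\ph_n$. Observe that $\beta\ge1/2$ if $n<N-1$.

This is an open migration process, and $(\ph_y)$ solves its traffic equations: the net flow through each bond and through the exit is $j'\eps$. By \cite[Section 2.4]{K}, the product measure $\nu=\bigotimes_y\nu_{\ph_y}$ is invariant, and in the stationary process the departures form a Poisson process of rate $j'\eps$. We start $\eta$ from $\nu$. We denote by $A',D',\omega'$ its analogues of $A,D,\omega$, with $j'$ in place of $j$. Then $\|\omega'\|_p\le C\sqrt N$. Set
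\[
\Theta_s=\max_{0\le x\le N}\big|h(x;\eta_s)-NF^{(M)}_{j'}(\eps x)\big| .
\]

\begin{lemma}\label{Lnet}
For all $p,\gamma,T$ we have $\|\Theta_s\|_p\le C\sqrt N$ and $\|\sup_{s\le TN^2}\Theta_s\|_p\le CN^{1/2+\gamma}$.
\end{lemma}

\pf{Proof} The $\eta_s(y)$ are independent, with uniformly bounded moments because $\ph_y\le a_K<\ph^*$. The mean of $h(x;\eta_s)$ is a Riemann sum for $NF_{j'}^{(M)}(\eps x)$, with error $O(1)$. The first bound follows from the inequalities of Doob and Rosenthal.

For the second, bound $\sup_s\Theta_s^q$ by $\Theta_0^q$ plus the sum of the values of $\Theta^q$ just after the jumps. If $e_y$ denotes one particle at $y$, then $E_\nu[g(\eta(y))f(\eta)]=\ph_yE_\nu[f(\eta+e_y)]$. Hence each of the at most $2N$ possible moves contributes at most $CE(\Theta_0+1)^q$ per unit time to the expectation of this sum. Thus $\|\sup_s\Theta_s\|_q\le CN^{3/q+1/2}$, and we take $q$ large. \qed

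\medskip
We couple $\xi$ and $\eta$ as follows. Each jump between neighbors in $\{0,\dots,n\}$ occurs simultaneously in both processes at the smaller of the two rates, and in one of them alone at the excess rate. If $n<N-1$, the jump of $\xi$ from $n$ to $n+1$ is coupled in the same way with the departure of $\eta$. All other moves are independent. Put
\[
\Gamma_s(x)=H_s(x)-h(x;\eta_s)-D'_s .
\]

\begin{lemma}\label{Lcomp}
For either sign and all $x,s$,
\[
\pm\Gamma_s(x)\le\max\Big\{\max_y(\pm\Gamma_0(y)),\ \sup_{\tau\le s}\pm\big(\Gamma_0(0)+A_\tau-A'_\tau\big),\ \sup_{\tau\le s}\pm(D_\tau-D'_\tau)\Big\}.
\]
\end{lemma}

\pf{Proof} A move changes each value of $\Gamma$ by at most one. A new maximum or minimum can therefore only be created at a site where the old one is attained. Births and arrivals affect only $\Gamma_s(0)=\Gamma_0(0)+A_s-A_s'$.

Suppose that $\Gamma$ is maximal at $x\in\{1,\dots,n\}$. Then $\xi(x-1)\le\eta(x-1)$ and $\xi(x)\ge\eta(x)$. Since $g$ is non-decreasing, $\xi$ cannot jump alone from $x-1$ to $x$, and $\eta$ cannot jump alone from $x$ to $x-1$. So no bulk move raises $\Gamma(x)$. The same holds at $x=n+1<N$, because there $\frac12g(\xi(n))\le\beta g(\eta(n))$. For $x>n+1$ we always have $\Gamma(x)\le\Gamma(n+1)$. A departure of $\eta$ does not raise $\Gamma$, and a death raises $\Gamma(x)$ only to a value at most $D_s-D'_s$. This proves the upper bound.

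By the symmetric argument, no bulk move lowers a minimum at $x\in\{1,\dots,n\}$. Deaths do not lower $\Gamma$, and departures affect only $x>n$. There $\Gamma_s(x)\ge D_s-D_s'$ at all times. \qed

\pf{Proof of Proposition \ref{Pone} for (Z$_1$)} Let $\delta=d(\xi_0)\le K$. With $C_0$ as in \eqref{lip}, put
\[
T_0=\max\{2C_0,2K/j,1\},\qquad T=T_0+C_0,\qquad \theta=\delta/T_0\le j/2 .
\]
We apply Lemma \ref{Lcomp} twice, with $j'=j\mp\theta$ for the sign $\pm$. We have $|\Gamma_0|\le N(\delta+C_0\theta)+\Theta_0$ and $|\Gamma_0(0)|\le\Theta_0$. Both $\pm(A_s-A'_s)$ and $\pm(D_s-D'_s)$ are within $\omega+\omega'$ of $\theta\eps s$. Hence, at time $s=N^2t$ with $t\le T$,
\[
\pm\eps\Gamma_s(x)\le\max\{\delta+C_0\theta,\ \theta t\}+\eps(\Theta_0+\omega+\omega').
\]
Since $h(x;\xi_s)-h(x;\eta_s)=\Gamma_s(x)-(D_s-D'_s)$, another use of \eqref{lip} and of Lemma \ref{Lprof} gives
\[
\pm\big(\eps h(x;\xi_s)-F^{(M_t)}(\eps x)\big)\le(\delta+C_0\theta-\theta t)_++C_0\theta+\eps(\Theta_0+\Theta_s+3\omega+2\omega').
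\]
The deterministic part is at most $2\delta$ for all $t$, and at most $\delta/2$ for $t=T$. By Lemmas \ref{Lom} and \ref{Lnet},
\[
\|(d_T-\delta/2)_+\|_p\le C\eps^{1/2},\qquad \Big\|\sup_{t\le T}(d_t-2\delta)_+\Big\|_p\le C\eps^{1/2-\gamma}.
\]
These bounds concern only the law of $\xi$, and are uniform over $\eps|\xi_0|\le K$. The Markov property at time $N^2t$ concludes the proof. \qed

\subsection{The non-attractive case}

\begin{proposition}\label{Pgen}
Consider a model in {\rm(Z$_2$)}. For all $K,\zeta>0$ there is $T$ such that, for every $q$, uniformly over $M_0\le K$,
\[
P\Big[\sup_{T\le t\le T+1}d_t>\zeta\Big]=O(\eps^q).
\]
\end{proposition}

\pf{Proof} We call an event \emph{typical} if its complement has probability $O(\eps^q)$ for every $q$. Let $a$ be the parameter of $\rho^{(M_0)}$, and put
\[
\ph_y=(a-2j\eps y)_+,\qquad \rho_y=\cR(\ph_y),\qquad \bar h(x)=\sum_{y=x}^{N-1}\rho_y=NF^{(M_0)}(\eps x)+O(1).
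\]
Write $g_y=g(\xi(y))$ and
\[
u=h(\cdot\,;\xi)-\bar h,\qquad b=u(0),\qquad w(x)=u(x)-b(1-\eps x),\qquad V=\sum_{x=1}^{N-1}w(x)^2 .
\]
Let $v=N^{-3}V$. By Lemma \ref{Lom}, typically $|b|\le N^{2/3}$ up to time $(T+1)N^2$. We stop the process when this fails, so that $|w|\le CN$.

\medskip\noindent{\em The drift of $V$.} A birth changes $w(x)$ by $-(1-\eps x)$. A death changes it by $1-\eps x-\one_{h(x)>0}$. If $\xi$ is empty there is no death, but then $|w|\le2|b|$. In all cases
\[
LV\le\sum_xw(x)(g_{x-1}-g_x)+\sum_yg_y-2j\eps\sum_xw(x)\one_{h(x)>0}+C(1+|b|).
\]
We have $\ph_{x-1}-\ph_x=2j\eps\chi(x)$, where $\chi(x)\in[0,1]$ equals $1$ if $\bar h(x)>0$. Consequently $u(x)(\one_{h(x)>0}-\chi(x))\ge0$, and the third term is at most $-\sum_xw(x)(\ph_{x-1}-\ph_x)+2j|b|$. We sum by parts, using $w(0)=w(N)=0$ and $w(y+1)-w(y)=\rho_y-\xi(y)+\eps b$. This gives
\[
LV\le-\sum_yW_y+CN^{-1/3}\Big(N+\sum_yg_y\Big),\qquad W_y:=(\xi(y)-\rho_y)(g_y-\ph_y)-g_y .
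\]
Since $\ph_y\le a_K<\lim g$,
\begin{equation}\label{coer}
W_y\ge c\,(\xi(y)+g_y)-C .
\end{equation}

A bulk move changes $V$ by at most $CN$, and a reservoir move by at most $CN^2$. With $\theta=N^{-5/2}$ we therefore have
\[
\theta^{-1}e^{-\theta V}Le^{\theta V}\le LV+C\theta\Big(N^2\sum_yg_y+N^3\Big)\le-\beta_N\sum_yW_y+CN^{2/3},
\]
where $\beta_N=1-CN^{-1/3}$ and we used \eqref{coer}. Let $\delta>0$ and let $s_0$ be a stopping time. By the maximal inequality for the exponential supermartingale, with probability at least $1-e^{-\delta\sqrt N}$,
\begin{equation}\label{super}
V_s-V_{s_0}+\int_{s_0}^s\Big(\beta_N\sum_yW_y-CN^{2/3}\Big)d\tau\le\delta N^3\qquad\text{for all }s\ge s_0 .
\end{equation}

\medskip\noindent{\em Blocks.} Divide $\La$ into intervals $B$ whose lengths lie between $\ell$ and $2\ell$. Let $m_B$ be the mean of $\xi$ over $B$, and put $z_y=m_B-\rho_y$ for $y\in B$. By \eqref{coer} there is $\bar m$, independent of $\ell$, such that $\sum_BW_y\ge c\sum_B|z_y|$ whenever $m_B>\bar m$.

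Denote by $\langle\cdot\rangle$ the canonical expectation in $B$ with $k=|B|m_B$ particles, and put $\Phi=\langle g_y\rangle$. Adding a particle at $y$ shows that $\langle g_yf(\xi)\rangle$ is $\Phi$ times the canonical mean of $f(\xi+e_y)$ with $k-1$ particles. The choice $f=\xi(y)-1$ gives
\[
\langle W_y\rangle=z_y(\Phi-\ph_y)-\Phi/|B| .
\]
As $\ell\to\infty$, $\Phi-\cR^{-1}(m_B)\to0$ uniformly for $m_B\le\bar m$. Indeed, let $\ph=\cR^{-1}(m_B)$. Then $\Phi/\ph$ is the ratio of the probabilities that $|B|$ independent variables of law $\nu_\ph$ have sum $k-1$ and $k$. If $m_B$ is bounded away from $0$, this ratio tends to one by the local limit theorem. For small $m_B$, the choice $f=\one_{\xi(y)=1}$ gives $\Phi\le g(1)m_B/(1-m_B)$. Thus $\langle W_y\rangle\ge cz_y^2-\delta$ for $m_B\le\bar m$ and $\ell$ large.

Define
\[
U=\sum_BU_B,\qquad U_B=\one_{m_B\le\bar m}\sum_{y\in B}\big(W_y-\langle W_y\rangle\big),
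\]
so that $|U_B|\le C_\ell$. We have shown that $\sum W_y\ge U+c\sum\min\{z_y^2,|z_y|\}-\delta N$. Since $\sum|z_y|\le CN$, the Cauchy--Schwarz inequality gives $(\sum|z_y|)^2\le CN\sum\min\{z_y^2,|z_y|\}$. Since $h$ is monotone, $\|w\|_\infty\le2\|u\|_\infty\le2\sum|z_y|+C\ell$. Hence for large $N$
\begin{equation}\label{block}
\sum_yW_y\ge U+c_1Nv-2\delta N,
\end{equation}
with $c_1>0$ independent of $\delta,\ell$ and $T$.

\medskip\noindent{\em The term $U$.} Consider the process with generator $L^0$ and at most $(K+1)N$ particles. Let $\pi$ be its reversible canonical measure and $\mathcal E$ its Dirichlet form. The Feynman--Kac bound \cite[Appendix 1]{KL} states that
\[
E_\pi\Big[e^{\vartheta\int_0^\tau U}\Big]\le e^{\tau\lambda},\qquad\lambda=\sup_f\big\{\vartheta\,\pi(Uf)-\mathcal E(\sqrt f)\big\},
\]
where $f$ runs over probability densities. Condition on the configuration outside a block $B$. Either $U_B=0$, or $U_B$ is a bounded centered function of one of finitely many irreducible chains. By their spectral gaps, the conditional mean of $U_B$ under $f\pi$ is at most $C_\ell$ times the square root of the conditional Dirichlet form in $B$. Summing over the blocks gives $\lambda\le C_\ell N\vartheta^2$.

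Since $g$ grows polynomially and $\inf_{k\ge1}g(k)>0$, every configuration has $\pi$-measure at least $e^{-CN\log N}$. Take $\tau=\sqrt N$ and optimize in $\vartheta$. From any initial configuration,
\[
P\Big[\Big|\int_0^\tau U\Big|>\delta N\tau\Big]\le2\exp\big(CN\log N-c_\ell\delta^2N^{3/2}\big).
\]
We return to the open system, condition on the two Poisson clocks, and divide time into windows of length $\tau$. The bound applies to every window in which no clock rings. Typically there are at most $CN$ other windows, and they contribute at most $C_\ell N^{5/2}$. So typically the integral of $U$ over any subinterval of $[0,(T+1)N^2]$ is at most $\delta(T+1)N^3+o(N^3)$ in absolute value.

\medskip\noindent{\em Conclusion.} Combine this with \eqref{super} and \eqref{block}, in hydrodynamic time. For any given stopping time $t_0$, typically
\[
v(t)+\frac{c_1}2\int_{t_0}^tv\le v(t_0)+5\delta(T+1),\qquad t_0\le t\le T+1 .
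\]
Suppose that $5\delta(T+1)\le1$, and recall that $v(0)\le C_1$. The choice $t_0=0$ shows that the first time $t_*$ at which $v\le2(C_1+1)/(c_1T)$ is at most $T$. The choice $t_0=t_*$ then gives
\[
v(t)\le\frac{2(C_1+1)}{c_1T}+5\delta(T+1),\qquad T\le t\le T+1 .
\]
The $L^2$ distance between $F^{\xi}$ and $F^{(\eps|\xi|)}$ is at most $\sqrt v+CN^{-1/3}$. We take $T$ large, then $\delta$ small, then $\ell$ large, and conclude by \eqref{interp}. \qed

\section{Super-hydrodynamic limit}\label{s6}

\subsection{Convergence to the stationary profiles}

\noindent{\bf Proof of Theorem \ref{T2} (i) and (iii).} Since $d_t\le M_t$, we may suppose $t\ge1$. Take $T$ from Proposition \ref{Pone}, with $K+1$ in place of $K$. Put
\[
n=\min\{\lfloor(t-1)/T\rfloor,\lceil\log_2N\rceil\},\qquad t_i=t-(n-i)T .
\]
Let $G_i$ be the event that the mass is at most $K+1$ throughout $[t_0-1,t_i]$. These events decrease with $i$, so \eqref{one1} gives
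\[
\|\one_{G_{i+1}}d_{t_{i+1}}\|_p\le\tfrac12\|\one_{G_i}d_{t_i}\|_p+C\eps^{1/2}.
\]
Hence $\|\one_{G_n}d_t\|_p\le(K+1)2^{-n}+C\eps^{1/2}$. On $\{M_t\le K\}\setminus G_n$ we have $d_t\le K$, and the mass has changed by at least one in a time $C\log N$. By Lemma \ref{Lom} this has probability at most $(C_q\eps^{1/2}\log N)^q$ for every $q$. This proves (i).

For (iii), \eqref{linone} and the Markov property give
\[
\|d_{t+1}\|_p\le\tfrac14\|d_t\|_p+C\eps^{1/2}\|1+M_{t-1}\|_p,\qquad t\ge1 .
\]
Since $|\xi|$ is a reflected random walk, $\|M_t\|_p\le C(1+M_0+\sqrt{\eps t})$. We iterate from a time in $[1,2)$, at which we use $d_t\le M_t$. \qed

\pf{Proof of Theorem \ref{T2} (ii)} Write $t=t_\eps$. Choose a compact interval $I\subset(0,\kappa)$ whose interior has probability greater than some $\beta>0$ under the limit law of $M_t$. Let $T$ be as in Proposition \ref{Pone}, with $p=2$ and $K=\max I$.

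Given $n$ and $\lambda'$, let $P'$ be the law obtained by changing the current to $j'=j+\lambda'\eps^{1/2}$ during the hydrodynamic time interval $[t-nT,t]$. Let $d'$ be the distance from the profiles of current $j'$, and let $G$ be the event that the mass stays in $I$ throughout $[t-nT-1,t]$. The mass changes by $o(1)$ in a bounded time, so $P'[G]\ge\beta$ for small $\eps$.

We have $d'\le d+C_0\lambda'\eps^{1/2}$ by \eqref{lip}. Apply (i) at time $t-nT$, and then \eqref{one1} $n$ times with current $j'$, on decreasing events as above. For small $\eps$,
\[
\|\one_G\,d'_t\|_{L^2(P')}\le\big(C_1+2^{-n}C_0\lambda'\big)\eps^{1/2},
\]
where $C_1$ does not depend on $n$ or $\lambda'$. On $G$, Lemma \ref{Lprof} gives $d_t+d'_t\ge c_0\lambda'\eps^{1/2}-C\eps$. By Chebyshev's inequality we can fix $n$ and $\lambda_0$ so that, for all $\lambda'\ge\lambda_0$ and small $\eps$,
\[
P'\big[d_t\ge c_0\lambda'\eps^{1/2}/3\big]\ge\beta/2 .
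\]
The laws $P$ and $P'$ differ only in the rates of two Poisson clocks. Therefore
\[
E\big[(dP'/dP)^2\big]=\exp\Big(2nTN^2\,\frac{(j'-j)^2\eps^2}{j\eps}\Big)=e^{2nT\lambda'^2/j}.
\]
By the Cauchy--Schwarz inequality the same event has $P$-probability at least $(\beta/2)^2e^{-2nT\lambda'^2/j}$. Take $\lambda'=\max\{\lambda_0,3\lambda/c_0\}$. \qed

\subsection{Evolving profiles}

\noindent{\bf Proof of Theorem \ref{T1}.} As observed in \cite{CDGP2}, $|\xi_s|$ is a random walk which steps by $\pm1$ at rate $j\eps$ each. Steps out of $[0,\kappa N]$ are suppressed. The convergence of $M_{t/\eps}$ is the invariance principle for this walk. In particular $\sup_{t\le S/\eps}M_t$ is tight. It thus suffices to prove \eqref{path} on the event $G_K$ that this supremum is at most $K$.

For (Z$_2$) we apply Proposition \ref{Pgen} with $q=2$ at each of the $O(\eps^{-1})$ integer times, and sum the probabilities.

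For (L) and (Z$_1$), \eqref{one2} and \eqref{upper} give, for $t\ge1$,
\[
\Big\|\one_{\{M_{t-1}\vee M_t\le K\}}\sup_{t\le t'\le t+1}d_{t'}\Big\|_p\le C\big(e^{-ct}+\eps^{(1-\gamma)/2}\big).
\]
We use Markov's inequality and sum over unit time intervals:
\[
P\Big[G_K,\ \sup_{t_\eps\le t\le S/\eps}d_t>\zeta\Big]\le C\zeta^{-p}\big(e^{-cpt_\eps}+\eps^{p(1-\gamma)/2-1}\big).
\]
Take $\gamma<1/2$ and $p>2/\gamma$. The right side vanishes in the limit for fixed $\zeta$. It also vanishes for $\zeta=\eps^{1/2-\gamma}$ if $t_\eps/\log N\to\infty$. \qed

\pf{Proof of Theorem \ref{T3}} The statement on the mass is proved as above. The function $F^{(M)}$ is a stationary weak solution, with $\bar\chi=\one_{\{0<\rho^{(M)}<\kappa\}}$. Let $F$ be any weak solution of mass $M$, and put $w=F-F^{(M)}$. If $w>0$ then $F>\psi^{(M)}$, and so $\chi=1$. If $w<0$ then $F^{(M)}>\psi^{(M)}$, and so $\bar\chi=1$. Hence $w(\chi-\bar\chi)\ge0$ a.e. The energy identity for the heat equation gives
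\[
\frac d{dt}\int w^2=-\int(\partial_rw)^2-2j\int w(\chi-\bar\chi)\le-\pi^2\int w^2 .
\]
So $\|w_t\|_{L^2}\le Me^{-\pi^2t/2}$ whenever $0\le F_0\le M$.

The functions $F^\xi$ with $\eps|\xi|\le K$ are monotone and uniformly bounded, hence relatively compact in $L^2$. Arguing along subsequences, Definition \ref{D3} and Lemma \ref{Lom} give, for each $T$,
\[
\lim_{\eps\to0}\ \sup_{\eps|\xi_0|\le K}P\Big[\big\|F^{\xi_{N^2T}}-F^{(M_T)}\big\|_{L^2}>2Ke^{-\pi^2T/2}\Big]=0 .
\]
By \eqref{interp}, for every $\zeta>0$ there is $T$ such that $P[d_T>\zeta]\to0$ uniformly over $M_0\le K$. We apply this from the hydrodynamic time $t_\eps-T$. The mass at that time is tight, so letting $K\to\infty$ concludes the proof. \qed

\begin{thebibliography}{99}

\bibitem{A} R. Atar, A weak formulation of free boundary problems and its application to hydrodynamic limits of particle systems with selection, arXiv:2011.07535.

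\bibitem{AMW} R. Atar, L. Mytnik, G. Wolansky, Trimmed branching random walk and a free obstacle problem, arXiv:2601.21054.

\bibitem{BMRS} C. Bahadoran, T. Mountford, K. Ravishankar, E. Saada, Supercritical behavior of asymmetric zero-range process with sitewise disorder, arXiv:1411.4305.

\bibitem{BBP} J. Berestycki, \'E. Brunet, S. Penington, Global existence for a free boundary problem of Fisher--KPP type, Nonlinearity 32 (2019).

\bibitem{BFH} T. Blore, D.G.M. Flynn, B. Hambly, Particle systems and the supercooled Stefan problem: long time behaviour and fluctuations, arXiv:2611.17200.

\bibitem{B} D.L. Burkholder, Distribution function inequalities for martingales, Ann. Probab. 1 (1973).

\bibitem{CDGP1} G. Carinci, A. De Masi, C. Giardin\`a, E. Presutti, Hydrodynamic limit in a particle system with topological interactions, arXiv:1307.6385.

\bibitem{CDGP2} G. Carinci, A. De Masi, C. Giardin\`a, E. Presutti, Super-hydrodynamic limit in interacting particle systems, J. Stat. Phys. 155 (2014), arXiv:1312.0640.

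\bibitem{CDGP3} G. Carinci, A. De Masi, C. Giardin\`a, E. Presutti, \emph{Free Boundary Problems in PDEs and Particle Systems}, Springer (2016), arXiv:1607.08124.

\bibitem{CY} C.-C. Chang, H.-T. Yau, Fluctuations of one dimensional Ginzburg--Landau models in nonequilibrium, Comm. Math. Phys. 145 (1992).

\bibitem{DFP} A. De Masi, P.A. Ferrari, E. Presutti, Symmetric simple exclusion process with free boundaries, Probab. Theory Related Fields 161 (2015), arXiv:1304.0701.

\bibitem{DS} P. Diaconis, L. Saloff-Coste, Nash inequalities for finite Markov chains, J. Theoret. Probab. 9 (1996).

\bibitem{FS} T. Funaki, H. Spohn, Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model, Comm. Math. Phys. 185 (1997).

\bibitem{GRV} C. Giardin\`a, F. Redig, K. Vafayi, Correlation inequalities for interacting particle systems with duality, J. Stat. Phys. 141 (2010).

\bibitem{K} F.P. Kelly, \emph{Reversibility and Stochastic Networks}, Wiley (1979).

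\bibitem{KL} C. Kipnis, C. Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer (1999).

\bibitem{KOV} C. Kipnis, S. Olla, S.R.S. Varadhan, Hydrodynamics and large deviation for simple exclusion processes, Comm. Pure Appl. Math. 42 (1989).

\bibitem{NP} D. Nualart, \'E. Pardoux, White noise driven quasilinear SPDEs with reflection, Probab. Theory Related Fields 93 (1992).

\end{thebibliography}

\end{document}
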